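\documentclass[a4paper,english,cleveref]{lipics-v2021}

\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\newcommand{\eps}{\varepsilon}
\newcommand{\vtx}[2]{\langle #1, #2 \rangle}

\hideLIPIcs
\nolinenumbers

\title{Short Proofs for the Product Structure Dichotomy of Hyperbolic Uniform Disk Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for the Product Structure Dichotomy of HUDGs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{hyperbolic uniform disk graphs, product structure, row-treewidth}

\begin{document}

\maketitle

\begin{abstract}
A hyperbolic uniform disk graph (HUDG) records the intersections among disks of a common radius $r$ in the hyperbolic plane.
Bläsius, Dohse, Haun, and Merker [SoCG~'26] proved that bounded clique number does not force such graphs to have product structure, and that it does if $r$ is bounded as well.
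We give short elementary proofs of both statements.
For the first, we place chains of ever smaller disks along a line so that each disk meets at most one disk of the earlier chains.
This takes half a page and gives clique number at most~$4$.
For the second, we repeatedly bisect an interval, using neither tilings nor the product structure theorem for planar graphs.

The simpler arguments also give stronger bounds.
A HUDG with clique number $\omega$ has row-treewidth $O(\omega \lceil r \rceil)$, where the previous bound was exponential in $r$.
Moreover, there are $n$-vertex HUDGs with radius $\Theta(\log n)$ and treewidth $\Omega(\omega \log n)$, matching the known upper bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given finitely many disks of the same radius $r$ in the hyperbolic plane, join two of them whenever they intersect.
The result is a \emph{hyperbolic uniform disk graph (HUDG)} with \emph{disk radius}~$r$.
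Since the hyperbolic plane cannot be rescaled, the value of $r$ matters, and within a family of graphs it may depend on the number $n$ of vertices~\cite{BFKS23,BHKWW25}.

One way to measure the effect of $r$ is to ask how closely the graphs resemble grids.
The \emph{row-treewidth} of a graph $G$ is the least treewidth of a graph $H$ such that $G$ is a subgraph of the strong product $H \boxtimes P$ for a path $P$.
A family \emph{admits product structure} if its row-treewidth is bounded.
Examples are planar graphs~\cite{DJMMUW20} and Euclidean unit disk graphs of bounded clique number~\cite{DHJLW21}.
The corresponding question for HUDGs was studied by Sucker~\cite{Sucker23} and settled by Bläsius, Dohse, Haun, and Merker~\cite{BDHM26}, who showed that the answer depends on whether $r$ is bounded.
The purpose of this paper is to give simple proofs of their result.

\subsection{Main Results and Discussion}

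We begin with the main theorem of~\cite{BDHM26}, where the construction has clique number at most~$5$.

\begin{theorem}\label{main:noPS}
The class of HUDGs with clique number at most $4$ has no product structure.
\end{theorem}

We also prove both directions of its refinement by disk radius~\cite[Theorem~2]{BDHM26}.

\begin{theorem}\label{main:dichotomy}
If clique number and disk radius are bounded in a family of HUDGs, then the family admits product structure.
If $r(n)$ is any unbounded positive function, then some family of HUDGs with disk radius $r(n)$ and clique number at most $4$ does not.
\end{theorem}

\subparagraph{Quantitative Bounds.}

\Cref{tab:bounds} shows that we match or improve each bound on the row-treewidth proved in~\cite{BDHM26}.
The last row answers a question asked there: the dependence on $r$ need not be exponential.
In fact, the linear dependence is optimal for $\omega \in \Omega(\log r)$; see \cref{sec:radius}.

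\begin{table}[htbp]
\centering
\caption{Row-treewidth of $n$-vertex HUDGs with disk radius $r$, where $\lambda = \min\{r, \log n\}$.
The lower bounds are attained by some family, and the upper bounds hold for all HUDGs.}
\label{tab:bounds}
\begin{tabular}{cccl}
\toprule
\textbf{clique number} & \textbf{bound in~\cite{BDHM26}} & \textbf{bound here} & \textbf{reference} \\
\midrule
$O(1)$ & $\Omega(\log \lambda)$ & $\Omega(\log \lambda)$ & \cref{cor:radius} \\
$O(\log \lambda)$ & $\Omega(\lambda)$ & $\Omega(\lambda \log \lambda)$ & \cref{cor:radius} \\
\midrule
$\omega$ & $O(\omega \cdot 3^{8r})$ & $O(\omega \lceil r \rceil)$ & \cref{thm:upper} \\
\bottomrule
\end{tabular}
\end{table}

The lower bounds come from \emph{strongly} hyperbolic uniform disk graphs (SHUDGs), in which all disk centers are within distance $2r$ of one point~\cite{BFKS23}.
For these, we obtain the following strengthening of~\cite[Theorem~4]{BDHM26}.

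\begin{theorem}\label{main:treewidth}
Each of the following is attained by an infinite family of $n$-vertex SHUDGs, which can be realized with any disk radius $r \ge \ln(5n)$:
\begin{itemize}
\item clique number at most $4$ and (row-)treewidth $\Omega(\log\log n)$,
\item clique number $O(\log\log n)$ and (row-)treewidth $\Omega(\log n \cdot \log\log n)$.
\end{itemize}
\end{theorem}

HUDGs with $r \in \Omega(1)$ have treewidth $O(\omega \log n)$~\cite{BHKWW25,DN19}.
The second family attains this bound, which closes the gap of $\log\log n$ left open in~\cite{BDHM26}.

\subparagraph{Connections to Earlier Work.}

The strategy for the lower bounds is due to~\cite{BDHM26}: arrange the neighborhood of one vertex in connected levels that contract to a clique, and let the levels grow doubly exponentially to keep the clique number constant.
Similar levels occur in layered wheels~\cite{ST21}.
In~\cite{BDHM26}, the levels are concentric regular polygons.
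The clique number is bounded by estimating the angle up to which two vertices are adjacent, counting neighbors between any two levels, deriving an inequality for the three levels of a triangle, and passing to a subgraph.
We replace these steps by one observation: in our construction, a vertex has at most one neighbor in all earlier levels together.
It can be read off from the coordinates, because we put the levels on horizontal lines of the half-plane model, where adjacency is a quadratic inequality.
Up to a small term, this inequality is the intersection condition familiar from Ford circles~\cite{Ford38}.
A rule of the same product form underlies geometric inhomogeneous random graphs~\cite{BKL19}.

The upper bound of~\cite{BDHM26} rests on two irregular tilings, one for small and one for large $r$, and on the planar product structure theorem~\cite{DJMMUW20}.
We write down $H$ and a tree decomposition of $H$ directly, for all $r$ at once.
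Accordingly, we neither use nor reprove the statements of~\cite{BDHM26} about tilings.
Our assignment of vertices to tree nodes is that of an interval tree~\cite{Edelsbrunner83}, and covering the disks along a line by few cliques is the idea behind the separators in~\cite{KB20,BHKWW25}.
Closest in spirit is the work of Dallard, Milanič, Munaro, and Yang~\cite{DMMY25}, who use polar coordinates to bound the layered tree-independence number of HUDGs by $O(r/\tanh r)$.
Such a bound does not by itself give product structure, as even bounded layered treewidth does not~\cite{BDJMW22}.

\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple, $\log$ has base $2$, and $|I|$ is the length of an interval $I$.
A vertex is \emph{universal} if it is adjacent to every other vertex.

\subsection{Product Structure}

A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree so that the nodes whose bags contain any given vertex form a non-empty subtree and any two adjacent vertices share a bag.
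The \emph{treewidth} $\tw(G)$ is the least possible size of a largest bag, minus one.
A graph with a $K_\ell$-minor has treewidth at least $\ell - 1$.
The \emph{strong product} of two graphs has the Cartesian product of their vertex sets as its vertex set, and two distinct pairs are adjacent if they are equal or adjacent in each coordinate.
We use the following standard fact; see~\cite{DMW17,BDHM26}.

\begin{lemma}\label{lem:universal}
A graph $G$ with a universal vertex and a $K_\ell$-minor has row-treewidth at least $\ell/3 - 1$.
\end{lemma}
\begin{proof}
If $G \subseteq H \boxtimes P$, the universal vertex confines $G$ to three copies of $H$.
Replacing each vertex in a tree decomposition of $H$ by its three copies gives $\ell \le \tw(G) + 1 \le 3(\tw(H) + 1)$.
\end{proof}

\subsection{The Half-Plane Model}

We represent the hyperbolic plane by the points $(x,y) \in \mathbb{R}^2$ with $y > 0$.
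The hyperbolic distance $d$ between $(x,y)$ and $(x',y')$ is given by $4yy' \sinh^2(d/2) = (x-x')^2 + (y-y')^2$; see~\cite[Theorem~7.2.1]{Beardon83}.
This is the only fact from hyperbolic geometry that we need.

Fix the disk radius $r$ and put $s = \sinh r$.
We write $\vtx{x}{h}$ for the vertex whose disk is centered at $(x, h/s)$, and we call $x$ its \emph{position} and $h > 0$ its \emph{size}.
Two disks intersect exactly if their centers have distance at most $2r$.
Hence $\vtx{x}{h}$ and $\vtx{x'}{h'}$ are adjacent if and only if
\begin{equation}\label{eq:adj}
(x - x')^2 + \frac{(h - h')^2}{s^2} \le 4hh'.
\end{equation}
For large $s$, one may picture $\vtx{x}{h}$ as a Euclidean disk of radius $h$ resting on the horizontal axis at $x$, since two such disks meet exactly if $(x-x')^2 \le 4hh'$.

\section{No Product Structure for Unbounded Disk Radius}
\label{sec:lower}

By \cref{lem:universal}, the following theorem implies \cref{main:noPS}.

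\begin{theorem}\label{thm:sparse}
Let $t \ge 1$ be an integer and $N = 32^{2^{t-1}}$.
For every $r$ with $\sinh r \ge N$, there is a HUDG with disk radius $r$ and between $N/2$ and $N$ vertices that has a universal vertex, a $K_{t+1}$-minor, and clique number at most $4$.
\end{theorem}

A variation of the construction allows larger cliques and yields much larger minors.
It is not needed for \cref{main:noPS,main:dichotomy}.

\begin{theorem}\label{thm:dense}
Let $m, q \ge 1$ be integers and $N = q \cdot 32^m$.
For every $r$ with $\sinh r \ge 32^m$, there is a HUDG with disk radius $r$ and between $N/2$ and $N$ vertices that has a universal vertex, a $K_{qm+1}$-minor, and clique number at most $14q + 2\log m + 3$.
\end{theorem}

\subsection{Proof of \texorpdfstring{\cref{thm:sparse}}{Theorem 5}}

Let $\eps_1 = 1/32$ and $\eps_{i+1} = \eps_i^2$, so that $\eps_t = 1/N \ge 1/s$.
For $1 \le i \le t$, \emph{level $i$} consists of the vertices
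\[
\vtx{x}{\eps_i}, \qquad \text{where $x \in (0,1)$ is an odd multiple of $\eps_i$;}
\]
see \cref{fig:chains}.
We add one more vertex, the \emph{root} $\vtx{0}{s}$.
Level $i$ has $1/(2\eps_i)$ vertices.
These numbers are distinct powers of two, the largest being $N/2$, so the total is between $N/2$ and~$N$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.17]
\foreach \x in {8,24,40,56} \draw[blue!70!black, fill=blue!8] (\x,8) circle (8);
\foreach \x in {19,21,...,29} \fill[orange!70] (\x,1) circle (1);
\foreach \x in {1,3,...,63} \draw (\x,1) circle (1);
\draw[thick] (-2,0) -- (66,0);
\node at (24,8) {$v$};
\end{tikzpicture}
\caption{Two consecutive levels, pictured as disks resting on a line and drawn with $\eps_1 = 1/8$ for legibility.
The small disks that meet $v$ are shaded.
No small disk meets two large ones.}
\label{fig:chains}
\end{figure}

\subparagraph{The Minor.}
The root is universal, since for the root and a vertex of level $i$, the left side of~\eqref{eq:adj} is at most $2$ and the right side is $4s\eps_i \ge 4$.
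Within level $i$, condition~\eqref{eq:adj} reads $|x - x'| \le 2\eps_i$, so each level induces a path.
For $i < j$, the vertex $\vtx{\eps_i}{\eps_i}$ of level $i$ is adjacent to the vertex $\vtx{\eps_i + \eps_j}{\eps_j}$ of level $j$, because $\eps_j^2 + 1/s^2 \le 2\eps_j^2 \le 4\eps_i\eps_j$.
Contracting each level therefore gives $K_{t+1}$.

\subparagraph{The Clique Number.}
A vertex $\vtx{x}{\eps_j}$ with $j \ge 2$ has at most one neighbor in levels $1, \dots, j-1$.
Indeed, the positions in these levels are distinct multiples of $\eps_{j-1}$, whereas by~\eqref{eq:adj} the position $x'$ of such a neighbor satisfies
\[
|x - x'| \le 2\sqrt{\eps_1 \eps_j} = \frac{2}{\sqrt{32}}\,\eps_{j-1} < \frac{\eps_{j-1}}{2}.
\]
So a clique contains at most two vertices of the last level it meets, at most one vertex of the earlier levels, and possibly the root.
This proves \cref{thm:sparse}, and with it \cref{main:noPS}. \qed

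\subsection{Proof of \texorpdfstring{\cref{thm:dense}}{Theorem 6}}

We keep the root, which is universal as before, and now let $\eps_i = 32^{-i}$.
For $1 \le i \le m$, level $i$ consists of the $q \cdot 32^i/2$ vertices $\vtx{x}{\eps_i}$ for which $x \in (0,1)$ is an odd multiple of $\eps_i/q$.
Again, all positions are distinct and the number of vertices is between $N/2$ and $N$.

\subparagraph{The Minor.}
Taking every $q$-th vertex splits level $j$ into $q$ paths, each with consecutive positions $2\eps_j$ apart.
Let $\vtx{x}{\eps_i}$ with $i \le j$ be a vertex outside one such path.
Some vertex of the path has its position within $2\eps_j$ of $x$, and the two vertices satisfy~\eqref{eq:adj}.
This is immediate for $i = j$, and for $i < j$ it follows from $4\eps_j^2 + 1/s^2 \le 5\eps_j^2 \le 4\eps_i\eps_j$.
Contracting all $qm$ paths therefore gives $K_{qm+1}$.

\subparagraph{The Clique Number.}
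Let $v = \vtx{x}{\eps_j}$ be a vertex of a clique in the last level that the clique meets.
For a real number $g \ge 1$, consider the neighbors of $v$ in the levels $i$ with $g \le j - i \le 3g/2$.
Their positions are at least $32^g \eps_j/q$ apart, and by~\eqref{eq:adj} they are within $2 \cdot 32^{3g/4}\eps_j$ of $x$.
So there are at most $1 + 4q \cdot 32^{-g/4} \le 1 + 4q/g$ of them.
Summing over the values $g = 1, 3/2, (3/2)^2, \dots$ that are at most $m$, we find that $v$ has at most $1 + 2\log m + 12q$ neighbors in earlier levels.
Adding $v$, its at most $2q$ neighbors in level $j$, and the root gives the claimed bound. \qed

\subsection{Choosing the Disk Radius}
\label{sec:radius}

All remaining lower bounds follow by choosing parameters.

\begin{proof}[Proof of \cref{main:treewidth}]
Use \cref{thm:sparse} for the first family, and \cref{thm:dense} with $m \ge 2$ and $q = \lceil \log m \rceil$ for the second.
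The number $n$ of vertices does not depend on $r$, and $r \ge \ln(5n)$ implies $\sinh r \ge 2n \ge N$.
The graphs are SHUDGs because they have a universal vertex.
As $t, q \in \Theta(\log\log n)$ and $m \in \Theta(\log n)$, the bounds follow from the clique minors and \cref{lem:universal}.
\end{proof}

\begin{corollary}\label{cor:radius}
Let $n$ and $r$ satisfy $\lambda = \min\{r, \log n\} \ge 12$.
Among the $n$-vertex HUDGs with disk radius $r$, there is
\begin{itemize}
\item one with clique number at most $4$ and row-treewidth $\Omega(\log \lambda)$, and
\item one with clique number $O(\log \lambda)$ and row-treewidth $\Omega(\lambda \log \lambda)$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $m = \lfloor \lambda/6 \rfloor$ and $t = q = \lceil \log m \rceil$.
In both \cref{thm:sparse,thm:dense}, we then have $N \le 64^m \le 2^\lambda \le \min\{\sinh r, n\}$.
Apply these theorems and \cref{lem:universal}, and add isolated disks until there are $n$ vertices.
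\end{proof}

If $r(n)$ is unbounded, then so is $\lambda$, which proves the second part of \cref{main:dichotomy}.
Furthermore, for large $r$ and any integer $q \ge \log r$, \cref{thm:dense} with $m = \lfloor r/6 \rfloor$ gives clique number $O(q)$ and row-treewidth $\Omega(qr)$.
In this range, the upper bound of the next section is thus optimal up to a constant factor.

\section{Product Structure for Bounded Disk Radius}
\label{sec:upper}

The following theorem implies the first part of \cref{main:dichotomy}.

\begin{theorem}\label{thm:upper}
A HUDG $G$ with disk radius $r > 0$ and clique number $\omega$ has row-treewidth less than $120\, \omega \lceil r \rceil$.
\end{theorem}

The \emph{shadow} of a vertex $v = \vtx{x_v}{h_v}$ is the interval $I_v = [x_v - h_v, x_v + h_v]$.
For every edge $uv$, we have
\begin{equation}\label{eq:edge}
I_u \cap I_v \ne \emptyset \qquad\text{and}\qquad h_u \le e^{2r} h_v.
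\end{equation}
Indeed, the first summand in~\eqref{eq:adj} gives $|x_u - x_v| \le 2\sqrt{h_u h_v} \le h_u + h_v$, and the second gives $\sqrt{h_u/h_v} - \sqrt{h_v/h_u} \le 2s = e^r - e^{-r}$.
We will obtain the path $P$ from the sizes and the graph $H$ from the shadows.
The clique number enters only through the next lemma, in which $k = 24\, \omega \lceil r \rceil$.

\begin{lemma}\label{lem:stab}
For all $z \in \mathbb{R}$ and $a > 0$, at most $k$ vertices $v$ satisfy $z \in I_v$ and $a \le h_v \le e^{2r} a$.
\end{lemma}
\begin{proof}
Split $[a, e^{2r}a]$ into $3\lceil r \rceil$ intervals of the form $[b, \beta b]$, where $\beta = e^{2r/(3\lceil r \rceil)}$.
Note that $\beta \le 2$ and $\beta - 1 \le e^r - 1 \le 2s$.
Thus the centers $(x_v, h_v/s)$ of the vertices with $z \in I_v$ and $h_v \in [b, \beta b]$ lie in a Euclidean rectangle of width $4b$ and height $2b$.
Cut it into eight squares of side $b$.
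The centers in one square form a clique, since the left side of~\eqref{eq:adj} is at most $2b^2$ and the right side is at least $4b^2$.
This gives $24\lceil r \rceil$ cliques in total.
\end{proof}

\begin{proof}[Proof of \cref{thm:upper}]
Condition~\eqref{eq:adj} is preserved by shifting all positions and by scaling all positions and sizes by a common factor.
We may therefore assume that all shadows lie in $(0,1)$.
Repeatedly bisecting $(0,1)$ into open halves, until the pieces are shorter than every shadow, gives a binary tree $T$ of intervals.
For each vertex $v$, let $J_v$ be the smallest interval of $T$ containing $I_v$, and let $c_v$ be its midpoint.
By minimality, $c_v \in I_v$.

\emph{The product.}
Put $v$ into \emph{row} $\lfloor \ln(h_v)/(2r) \rfloor$.
By~\eqref{eq:edge}, the rows of adjacent vertices differ by at most one.
By \cref{lem:stab}, at most $k$ vertices have the same row and the same point $c_v$, so we can give them distinct numbers $i_v \in \{1, \dots, k\}$.
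Call $(c_v, i_v)$ the \emph{label} of $v$, and let $H$ be obtained from $G$ by identifying vertices with equal labels.
A vertex is determined by its label and its row, so $G \subseteq H \boxtimes P$ for a path $P$.

\emph{The tree decomposition.}
For an interval $J$ of $T$, let the bag of $J$ consist of the labels of the vertices in
\[
X_J = \bigl\{\, v : J \subseteq J_v,\ \ I_v \cap J \ne \emptyset,\ \ |I_v| \le e^{2r}|J| \,\bigr\}.
\]
We have $v \in X_{J_v}$, and the three conditions remain true when $J$ moves up the tree towards $J_v$.
So the intervals $J$ with $v \in X_J$ form a subtree with root $J_v$.
Vertices with the same label have the same $J_v$, so the union of their subtrees is a subtree as well.
For an edge $uv$, the shadows intersect, so $J_u$ and $J_v$ are nested, say $J_v \subseteq J_u$.
Then $u, v \in X_{J_v}$ by~\eqref{eq:edge}.
Hence the bags form a tree decomposition of $H$.

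\emph{The width.}
Let $v \in X_J$.
If $J_v = J$, then $c_v$ is the midpoint of $J$.
Otherwise, $I_v$ meets $J$ without lying in $J$, so it contains an endpoint $z$ of $J$.
In this case, both $z$ and $c_v$ are multiples of $|J|$ in $I_v$, so $c_v = z$ or $|J| \le |I_v| \le e^{2r}|J|$.
At most $3k$ labels have the midpoint or an endpoint of $J$ as their first entry.
By \cref{lem:stab}, the remaining case applies to at most $k$ vertices for each of the two endpoints.
Thus $\tw(H) < 5k = 120\, \omega \lceil r \rceil$.
\end{proof}

\begin{remark}
The upper bound in~\cite{BDHM26} is also stated in the form $G \subseteq H' \boxtimes P \boxtimes K_\ell$ with $\tw(H') \le 3$ and $\ell \in O(\omega \cdot 3^{8r})$.
The proof above gives this form with $\tw(H') \le 2$ and $\ell \in O(\omega \lceil r \rceil e^{2r})$.
Cut each interval into $p = \lceil 3e^{2r} \rceil$ equal open parts instead of two, and use $J_v$ as the label of $v$.
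Since $I_v$ contains one of the $p - 1$ cut points of $J_v$, at most $\ell = (p-1)k$ vertices share a label and a row.
The sets $X_J$ give a tree decomposition of the graph $H'$ on the labels as before.
If $v \in X_J$ and $J_v$ is neither $J$ nor its parent, then a cut point of $J_v$ in $I_v$ is a multiple of $p|J|$ within distance $e^{2r}|J|$ of $J$.
As $1 + 2e^{2r} < p$, there is at most one such multiple, and a cut point determines its interval.
So every bag contains at most three labels.
\end{remark}

\section{Open Questions}
\label{sec:open}

For large $r$ and $\omega \in \Omega(\log r)$, \cref{thm:dense,thm:upper} determine the order of the largest possible row-treewidth.
For constant clique number, they leave the following case of a question from~\cite{BDHM26} open.

\begin{question}
Where between $\Omega(\log r)$ and $O(r)$ is the largest row-treewidth of HUDGs with disk radius $r$ and a fixed clique number $\omega \ge 4$?
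\end{question}

We also do not know whether the constant in \cref{main:noPS} can be lowered.

\begin{question}
Do HUDGs with clique number at most $3$ admit product structure?
\end{question}

\end{document}
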